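\documentclass[aps,amsmath,amsfonts,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ground-State Cooling of a Mechanical Oscillator in a Bad Cavity by Back-Action Alone, using Interacting Bosonic Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that undamped atoms can remove the quantum back-action limit $\kappa/4\omega_m$ on the cooling of a mirror in a bad cavity. The scheme uses one cavity mode and one laser of constant amplitude, with no feedback, squeezing, modulation or cold auxiliary bath. We first solve the Bogoliubov description exactly and find that, within it, a condensate can only raise the limit. The outcome changes when the two-body interaction $U$ is treated exactly. An odd number $N\geq3$ of atoms in a double well with tunnelling $J$ then acts as a refrigerator driven by photon shot noise. For $NJ\geq10\kappa$ and large $U/J$, the back-action limit falls below $8\kappa/NJ$ phonons, however slow the mirror is. We also construct a lossless medium whose entire spectrum is only about $\omega_m$ wide. Its phonon number approaches $1/(\sqrt{1+C_q}-1)$ or less at quantum cooperativity $C_q$, for every ratio $\kappa/\omega_m$. Both cooling results are derived from the master equation in the weak-coupling limit, with a bound on the error.
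\end{abstract}

\maketitle

\section{Introduction}

A red-detuned cavity damps the motion of a mirror, while its photon shot noise heats that motion. For a cavity of linewidth $\kappa$ and a mirror of frequency $\omega_m$, the balance leaves at least
\begin{equation}\label{nba}
n_{ba}=\frac12\left(\sqrt{1+\frac{\kappa^2}{4\omega_m^2}}-1\right)
\end{equation}
phonons \cite{marquardt,wilsonrae}. In a bad cavity ($\kappa\gg\omega_m$) this is $\kappa/4\omega_m\gg1$. Known ways around the limit add a resource to the setup. Cold damping uses an efficient detector and a feedback loop \cite{genes08,rossi}. Other schemes use squeezed light or a parametric drive \cite{clark,lau}, or atoms with a decay channel of their own \cite{genes09,bariani}. Additional laser tones can couple the mirror to a fast, sideband-resolved oscillator \cite{ojanen}, and a recent experiment of this kind reached about half of $n_{ba}$ \cite{jansen}. A Kerr nonlinearity improves the cooling rate but does not by itself remove the limit \cite{kerr}. A Bose-Einstein condensate (BEC) inside the cavity has also been studied \cite{paternostro,mahajan,dalafi}. Mahajan, Aggarwal, Bhattacherjee and ManMohan \cite{mahajan} described it by one undamped Bogoliubov mode. They found numerically that a stronger atom-atom interaction brings the mirror closer to its ground state. Their best back-action result was nevertheless obtained without atoms, and in a bad cavity they turned to cold damping.

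Here we ask whether undamped atoms and a single laser can be enough in a bad cavity. We show that Bogoliubov modes are never enough, at any coupling strength, and that three interacting atoms are. The mechanism combines two known ideas. First, the shot noise of a detuned cavity has a frequency-dependent temperature \cite{clerk} and drives lattice bosons into non-thermal states \cite{hacohen,ribeiro}. Second, a single reservoir with such a temperature can run a thermal machine \cite{leggio,alicki}. The closest precedent is the work of Leggio, Bellomo and Antezza \cite{leggio}, in which a three-level atom cools a qubit in the radiation of two bodies at different temperatures. Absorption cooling of motion with added thermal light was proposed in Refs.~\cite{mari,mitchison}. To our knowledge, it has not been shown before that the noise responsible for Eq.~(\ref{nba}) can itself cool the mirror arbitrarily far below that limit.

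\section{Model Hamiltonian}

We consider a cavity mode $b$, a mirror mode $c$ and dispersively coupled atoms. The light field is linearized about a large, constant amplitude. With $\hbar=1$,
\begin{equation}\label{H}
H=\delta\, b^\dagger b+\omega_m c^\dagger c+H_A+(b+b^\dagger)(Gq+gZ),\qquad q=c+c^\dagger .
\end{equation}
Here $\delta$ is the effective detuning (positive on the red side), $G$ and $g$ are the laser-enhanced couplings, and $Z$ is the atomic observable that shifts the cavity frequency. The density matrix obeys
\begin{equation}\label{ME}
\dot\rho=\mathcal L\rho=-i[H,\rho]+\kappa\mathcal D[b]\rho+\Gamma_m(\bar n+1)\mathcal D[c]\rho+\Gamma_m\bar n\,\mathcal D[c^\dagger]\rho ,
\end{equation}
where $\mathcal D[o]\rho=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$, $\Gamma_m$ is the mechanical damping rate and $\bar n$ is the occupation of the mechanical bath. As in Ref.~\cite{mahajan}, the atoms have no damping of their own. By the back-action limit we mean the phonon number at $\Gamma_m=0$. The quantum cooperativity is $C_q=4G^2/(\kappa\Gamma_m\bar n)$.

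Our main example is the two-mode model of $N$ condensed atoms in a symmetric double well \cite{milburn}. Up to a constant,
\begin{equation}\label{dimer}
H_A=-J(a_1^\dagger a_2+a_2^\dagger a_1)+UZ^2,\qquad Z=\tfrac12(a_1^\dagger a_1-a_2^\dagger a_2),
\end{equation}
where $U$ is the on-site two-body interaction. The wells sit at different intensities of the cavity standing wave, and a classical potential compensates the difference of their mean light shifts. Unlike Ref.~\cite{mahajan}, we keep the tunnelling and do not linearize the atomic operators.

\section{Exact Solution of the Linearized Quantum Langevin Equations}

We first find what the Bogoliubov approximation allows. Let $H_A=\sum_j\omega_jd_j^\dagger d_j$ and $gZ=\sum_jg_j(d_j+d_j^\dagger)$, with any finite number of modes $\omega_j>0$, and let $\Gamma_m=0$. Define
\begin{equation}
\Omega_c^2=\delta^2+\frac{\kappa^2}{4},\qquad
\eta=1-\frac{4\delta}{\Omega_c^2}\Big(\frac{G^2}{\omega_m}+\sum_j\frac{g_j^2}{\omega_j}\Big).
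\end{equation}

\textbf{Result 1.} \emph{If the Langevin equations are asymptotically stable, then $\delta>0$, $0<\eta\leq1$, and in the steady state}
\begin{equation}\label{linear}
\langle c^\dagger c\rangle=n_0+\frac{G^2}{2\omega_m^2\eta},\qquad
n_0=\frac{(\delta-\omega_m)^2+\kappa^2/4}{4\delta\omega_m}\geq n_{ba}.
\end{equation}

To derive this, we use quadratures $q_o=o+o^\dagger$ and $p_o=i(o^\dagger-o)$, which have unit vacuum variance. At $\delta=0$ the mirror is undamped, so stability requires $\delta\neq0$. Let $\mathbf x=(q_b,q,q_1,\dots)$ and $\mathbf y=(p_b-\kappa q_b/2\delta,\,p,\,p_1,\dots)$. Let $\mathbf e=(1,0,\dots)^T$ and $E=\mathbf e\mathbf e^T$. The Langevin equations are
\begin{equation}
\dot{\mathbf x}=W\mathbf y+\sqrt\kappa\,q_{in}\mathbf e,\qquad
\dot{\mathbf y}=-K\mathbf x-\kappa E\mathbf y+\sqrt\kappa\Big(p_{in}-\frac{\kappa}{2\delta}q_{in}\Big)\mathbf e .
\end{equation}
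Here $W={\rm diag}(\delta,\omega_m,\omega_1,\dots)$. The symmetric matrix $K$ has diagonal $(\Omega_c^2/\delta,\omega_m,\omega_1,\dots)$, and its only other entries are $2G,2g_1,\dots$ in the first row and column. The stationary symmetrized covariances satisfy
\begin{align}
WV_{xy}^T+V_{xy}W&=-\kappa E,\nonumber\\
WV_{yy}-V_{xx}K-\kappa V_{xy}E&=(\kappa^2/2\delta)E,\\
KV_{xy}+V_{xy}^TK+\kappa(EV_{yy}+V_{yy}E)&=(\kappa\Omega_c^2/\delta^2)E.\nonumber
\end{align}
The drift matrix has determinant $\det W\det K=\eta\,\Omega_c^2\omega_m^2\prod_j\omega_j^2$. Stability makes it positive, so $\eta>0$, and also makes the covariances unique. Substitution shows that they are
\begin{equation}
V_{xx}=\frac{W+\Omega_c^2K^{-1}}{2\delta},\qquad
V_{yy}=\frac{K+\Omega_c^2W^{-1}}{2\delta},\qquad
V_{xy}=-\frac{\kappa}{2\delta}E .
\end{equation}
The mirror entry of $K^{-1}$ is $1/\omega_m+4\delta G^2/(\omega_m^2\Omega_c^2\eta)$. Therefore
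\begin{equation}
\langle p^2\rangle=\frac{\omega_m^2+\Omega_c^2}{2\delta\omega_m}=2n_0+1,\qquad
\langle q^2\rangle=\langle p^2\rangle+\frac{2G^2}{\omega_m^2\eta}.
\end{equation}
Positivity of $\langle p^2\rangle$ gives $\delta>0$. Equation (\ref{linear}) follows from $\langle c^\dagger c\rangle=(\langle q^2\rangle+\langle p^2\rangle-2)/4$, and $n_0$ takes its minimum $n_{ba}$ at $\delta^2=\omega_m^2+\kappa^2/4$. The ground-state probability of this Gaussian state is $2[(1+\langle q^2\rangle)(1+\langle p^2\rangle)]^{-1/2}\leq1/(1+n_{ba})$.

In the notation of Ref.~\cite{mahajan}, $g_1^2/\omega_1=g_c^2/(\nu+3U_{eff})$. Equation (\ref{linear}) thus accounts for the back-action trend seen there. A larger $U_{eff}$ stiffens the condensate and reduces the extra heating that the condensate itself causes. To do better than an empty cavity, the atoms must be anharmonic.

\section{Back-Action Cooling with an Anharmonic Medium}

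Let $H_A$ have finitely many levels $E_j$, with $Z$ real in the energy basis. We fix a frequency $\omega_0>0$ and make two assumptions.

(i) The levels are nondegenerate, and the graph with a link wherever $Z_{jk}\neq0$ is connected.

(ii) The pairs of levels $(l_\alpha,u_\alpha)$ with $E_{u_\alpha}-E_{l_\alpha}=\omega_0$ are disjoint, and $Z_{l_\alpha l_\beta}=0$ for all $\alpha,\beta$.

The mirror is tuned close to these pairs, $\omega_m=\omega_0+g^2\mu$. The offset $\mu$ will be used to compensate their light shift. The cavity susceptibility and noise spectrum are
\begin{equation}
\chi_c(\omega)=\frac1{\kappa/2-i(\omega-\delta)},\qquad
S(\omega)=2\,{\rm Re}\,\chi_c(\omega)=\frac{\kappa}{(\omega-\delta)^2+\kappa^2/4}.
\end{equation}
We write $\chi_\pm=\chi_c(\pm\omega_0)$, $S_\pm=S(\pm\omega_0)$ and
\begin{equation}\label{chi}
\chi=\chi_+-\chi_-^*=\frac{-2i\delta}{\delta^2+(\kappa/2-i\omega_0)^2},\qquad 2\,{\rm Re}\,\chi=S_+-S_- .
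\end{equation}
Shot noise drives the atomic transition $j\to k$ at the rate $g^2Z_{jk}^2S(E_j-E_k)$. By (i), these rates have a unique stationary distribution $\pi_j$. With $z_\alpha=Z_{l_\alpha u_\alpha}$, define
\begin{gather}
\zeta_\alpha=\sum_j\left[Z_{ju_\alpha}^2\chi_c(E_{u_\alpha}-E_j)+Z_{jl_\alpha}^2\chi_c(E_{l_\alpha}-E_j)^*\right]-i\mu,\label{zeta}\\
y_u=\sum_\alpha\frac{z_\alpha^2\pi_{u_\alpha}}{\zeta_\alpha},\qquad
y_d=\sum_\alpha\frac{z_\alpha^2(\pi_{l_\alpha}-\pi_{u_\alpha})}{\zeta_\alpha}.
\end{gather}
The optical damping and heating rates of the mirror are
\begin{equation}\label{rates}
\Gamma_{opt}=2G^2\,{\rm Re}\,(\chi-\chi^2y_d),\qquad
A_{opt}=G^2\left[S_-+2\,{\rm Re}\,(|\chi|^2y_u-\chi S_-y_d)\right].
\end{equation}
They enter the cooling equation
\begin{equation}\label{cool}
\dot n=-(\Gamma_{opt}+\Gamma_m)(n-n_{eff}),\qquad
n_{eff}=\frac{A_{opt}+\Gamma_m\bar n}{\Gamma_{opt}+\Gamma_m}.
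\end{equation}
The next statement gives the precise meaning of this equation and is proved in Appendix I. We denote by $\theta(n)$ the thermal state of the mirror with $n$ phonons.

\textbf{Result 2.} \emph{Assume (i), (ii) and $\Gamma_{opt},A_{opt}>0$. Let the cavity start in its vacuum, the atoms in any mixture of energy levels, and the mirror in $\theta(n(0))$. In fixed units, for $0<G\leq g\leq1$ and all $t\geq0$, the mirror state given by Eq.~(\ref{ME}) satisfies}
\begin{equation}\label{error}
\|\rho_m(t)-\theta(n(t))\|_1\leq C\,(1+G^2t)\left(\frac Gg+\frac{g^3}{G^2}\right).
\end{equation}
\emph{At fixed $\Gamma_m/G^2$, the constant $C$ is independent of $g$, $G$ and $t$.}

For example, take $G=g^{4/3}\to0$, which keeps $C_q$ fixed. The error is then $O(g^{1/3})$ over any fixed number of cooling times. The mirror therefore comes arbitrarily close to $\theta(n_{eff})$, whose ground-state probability is $1/(1+n_{eff})$. All phonon numbers below are meant in this sense. The atoms need not be cold initially.

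If the atoms obey detailed balance, then $\pi_{u_\alpha}/\pi_{l_\alpha}=S_-/S_+$ whenever $z_\alpha\neq0$. Equation (\ref{rates}) then gives $A_{opt}/\Gamma_{opt}=S_-/(S_+-S_-)$, which is the empty-cavity value $n_0$. A gain thus requires a closed cycle of transitions that violates detailed balance. Such cycles exist because
\begin{equation}\label{f}
f(\omega)=\ln[S(\omega)/S(-\omega)]
\end{equation}
is not linear in $\omega$.

\section{Back-Action Cooling with Interacting Atoms in a Double Well}

We now take Eq.~(\ref{dimer}) with $N$ odd, in the strongly interacting regime $U\gg NJ$. We put
\begin{equation}
\Omega=(N+1)J,\qquad v=\tfrac12J\sqrt{(N-1)(N+3)} .
\end{equation}
The levels form doublets with $|Z|\simeq\frac12,\frac32,\dots$. The two members of a doublet have opposite parity under exchange of the wells. The lowest doublet consists of an even level $0$ and an odd level $1$, split by about $\Omega$. The next lies about $2U$ higher. It consists of an even level $l$ and an odd level $u$, split by the joint tunnelling of three atoms:
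\begin{equation}\label{w0}
\omega_0=E_u-E_l=\frac{v^2\Omega}{4U^2}\,[1+O(J/U)] .
\end{equation}
We tune the mirror to this transition and choose $\mu$ so that $\zeta$ is real. For the laser we choose
\begin{equation}\label{delta}
\delta=E_u-E_0+x,\qquad x=\sqrt{v\kappa/3-\kappa^2/4}.
\end{equation}

Since $Z$ is odd, the four levels form the cycle $l\to u\to0\to1\to l$. The first step absorbs a phonon. The second is close to cavity resonance and empties $u$ quickly. Parity forbids the decay $l\to0$, and the allowed decay $l\to1$ is detuned by an additional $\Omega$. Thus $u$ decays much faster than $l$, even when the cavity cannot resolve their splitting. Shot noise drives the last two steps and refills $l$.

\textbf{Result 3.} \emph{For each odd $N\geq3$ there is a constant $c_N$ with the following property. If $NJ\geq10\kappa$ and $U\geq c_NJ$, then Result 2 applies to the tuning above, and}
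\begin{equation}\label{main}
n_{eff}<\frac{8\kappa}{NJ}+\frac{\Gamma_m\bar n}{\Gamma_{opt}},\qquad
\Gamma_{opt}>\frac{G^2NJ}{20U^2}.
\end{equation}

To obtain this bound, we introduce the dimensionless decay rates of $u$ and $l$,
\begin{equation}
R_u=\frac{v^2}{x^2+\kappa^2/4}=\frac{3v}{\kappa},\qquad R_l=\frac{v^2}{(x+\Omega)^2+\kappa^2/4},
\end{equation}
and the combinations $\Sigma=R_u+R_l+\frac92$ and $D=R_uR_l+\frac94(R_u+R_l)$. Appendix II shows that
\begin{equation}\label{dimerrates}
\frac{A_{opt}}{\Gamma_{opt}}\simeq\frac{R_l+\frac92+\frac29(\kappa/v)^2\,\Sigma D}{R_u-R_l},\qquad
\Gamma_{opt}\simeq\frac{9G^2v^2}{8\kappa U^2}\,\frac{R_u-R_l}{\Sigma D}.
\end{equation}
The relative errors are $O(J/U)$, with constants that depend only on $N$.

Let $w=\kappa/v$. Since $NJ/2\leq v<\Omega/2$, we have $w\leq1/5$ and $R_l\leq1/4$. It follows that
\begin{equation}
w\Sigma\leq3+\tfrac{19}4w\leq3.95,\qquad wD\leq\tfrac{15}2+\tfrac9{16}w<7.62,\qquad w(R_u-R_l)\geq2.95 .
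\end{equation}
The first expression in Eq.~(\ref{dimerrates}) is therefore below $3.9\,w\leq7.8\,\kappa/NJ$. The second exceeds $0.11\,G^2v/U^2\geq0.055\,G^2NJ/U^2$. For $U/J$ large enough these margins absorb the errors, which proves Eq.~(\ref{main}).

The back-action term in Eq.~(\ref{main}) does not contain $\omega_m$. Given any $\kappa$ and $\omega_m$, one can take $J$ large and then fix $U\simeq v\sqrt{\Omega/4\omega_m}$ by the resonance condition, with the offset $g^2\mu$ absorbed in a small change of $U$. The ratio $U/J$ grows as $\sqrt J$, so both hypotheses hold for large $J$. Hence \emph{the back-action limit can be made arbitrarily small for every $\kappa/\omega_m$}. For instance, three atoms with $J=100\kappa$ give a limit below $0.027$ phonons for all sufficiently slow mirrors, whereas $n_{ba}$ diverges as $\omega_m\to0$.

The double well needs both the interaction and the third atom. For $U=0$ and $\omega_0=2J$, all transitions have frequency $\pm\omega_0$. At $\Gamma_m=0$, the Gibbs state of atoms and mirror at inverse temperature $f(\omega_0)/\omega_0$ is then stationary under the weak-coupling generator of Appendix I, and the mirror has $n_0$ phonons. For $N\leq2$, parity makes the transition graph an open chain, so detailed balance holds.

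\section{Cooling without Resolved Transitions}

The double well has transition frequencies larger than $\kappa$. One might suspect that some resolved transition is always needed, as with the auxiliary oscillator of Refs.~\cite{ojanen,jansen}. This is not so.

\textbf{Result 4.} \emph{For any positive $\kappa$, $\omega_0$, $C_q$ and $\epsilon$, there are a finite lossless medium and a tuning $(\delta,\mu)$ to which Result 2 applies, such that all atomic levels lie in an interval of width $(1+\epsilon)\omega_0$ and}
\begin{equation}\label{slow}
n_{eff}<\frac1{\sqrt{1+C_q}-1}+\epsilon .
\end{equation}
\emph{In particular, $C_q>3$ suffices for $n_{eff}<1$ at every cavity linewidth.}

The construction accumulates a small violation of detailed balance along a long cycle, as in the multilevel thermal machines of Ref.~\cite{silva}. Take $M$ levels $l_\alpha$ at energy $0$ and $M$ levels $u_\alpha$ at energy $\omega_0$. Add a chain of levels $k_0,\dots,k_{3m+1}$ whose energies repeat the pattern $\omega_0,0,\omega_0/2$. The chain starts at energy $\omega_0$ and ends at $0$. The nonzero elements of the symmetric matrix $Z$ are
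\begin{equation}
Z_{l_\alpha u_\alpha}=z,\qquad Z_{u_\alpha k_0}=1,\qquad Z_{k_ik_{i+1}}=\Lambda,\qquad Z_{k_{3m+1}l_\alpha}=z' .
\end{equation}
In the eigenbasis of $Z$, this describes one atom hopping between sites with different light shifts. We first evaluate Eq.~(\ref{rates}) at these energies, summing over the $M$ pairs $(l_\alpha,u_\alpha)$, and lift the degeneracies afterwards.

We have $f(\omega)=\phi(\delta+\omega)-\phi(\delta-\omega)$ with $\phi(s)=\ln(s^2+\kappa^2/4)$, and $\phi'''(s)>0$ for $s>\kappa$. For $\delta>\omega_0+\kappa$, $f$ is therefore strictly convex on $[0,\omega_0]$. Since $f(0)=0$, it follows that $a=f(\omega_0)-2f(\omega_0/2)>0$.

Let $P_l$ and $P_u$ be the total populations of the levels $l_\alpha$ and $u_\alpha$, and let $S_0=S(0)$. In the steady state, the same current $g^2I$ crosses every stage of the cycle:
\begin{equation}\label{current}
I=z^2(S_-P_l-S_+P_u)=S_0(P_u-M\pi_{k_0})=z'^2S_0(M\pi_{k_{3m+1}}-P_l).
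\end{equation}
The first equality bounds $I$, and the last then bounds $M\pi_{k_{3m+1}}$, uniformly in $\Lambda$, $M$ and $m$. We now take three limits in turn.

As $\Lambda\to\infty$, a bounded current forces detailed balance on each link of the chain. In particular, $\pi_{k_0}=e^{-f(\omega_0)-ma}\pi_{k_{3m+1}}$ in this limit. As $M\to\infty$, the chain population is $O(1/M)$, so $P_l+P_u\to1$. As $m\to\infty$, we have $M\pi_{k_0}\to0$, and Eq.~(\ref{current}) gives
\begin{equation}
\frac{P_u}{P_l}\to\frac{z^2S_-}{S_0+z^2S_+}.
\end{equation}

All the $\zeta_\alpha$ are equal. We choose $\mu$ to make them real, so that $2\zeta_\alpha=(1+z'^2)S_0+z^2(S_++S_-)$. Next let $\delta\to\infty$, where $S_0,S_\pm\sim\kappa/\delta^2$ and $\chi\sim-2i/\delta$, and finally let $z'\to0$. Then $P_l-P_u\to1/(1+2z^2)$ and $P_u\to z^2/(1+2z^2)$. Equation (\ref{rates}) yields
\begin{equation}
\Gamma_{opt}\to\frac{16z^2G^2}{(1+2z^2)^2\kappa},\qquad \frac{A_{opt}}{\Gamma_{opt}}\to z^2 .
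\end{equation}
Consequently
\begin{equation}
n_{eff}\leq\frac{A_{opt}+\Gamma_m\bar n}{\Gamma_{opt}}\to z^2+\frac{(1+2z^2)^2}{4z^2C_q}.
\end{equation}
At $z^2=1/(2\sqrt{1+C_q})$ the right-hand side equals $1/(\sqrt{1+C_q}-1)$. Hence Eq.~(\ref{slow}) holds for some finite $\Lambda,M,m,\delta$ and some $z'>0$.

It remains to lift the degeneracies. We shift each pair $(l_\alpha,u_\alpha)$ rigidly, and each chain level separately, by small generic amounts. The levels become nondegenerate, and the $M$ pairs are the only ones separated by exactly $\omega_0$. Assumptions (i) and (ii) then hold. Since $\pi_j$ and $\zeta_\alpha$ are continuous in the energies, the strict inequality survives. This proves Result 4.

\section{Comparison with the Cold Damping Feedback Scheme}

Cold damping with resonant homodyne detection of efficiency $\lambda$ has the floor $(\lambda^{-1/2}-1)/2$, however large the cooperativity \cite{genes08,rossi}. For $\lambda=0.85$, a value used in Ref.~\cite{mahajan}, the floor is $0.042$ phonons. Our scheme detects no light and has no such floor. The back-action term of Eq.~(\ref{main}) is below this value for $NJ\geq200\kappa$, and so is Eq.~(\ref{slow}) for $C_q\geq620$ and small $\epsilon$.

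This advantage concerns the ultimate limit, and it comes at a price. The double well needs $U\gg NJ\gg\kappa$, which is very demanding for cold atoms. Its cooling rate is small, so it also needs a very high mechanical quality factor. The medium of Result 4 has many engineered levels. In both cases any intrinsic atomic decoherence must be slow compared with the rates induced by the cavity. We have not evaluated the constants $C$ and $c_N$, and we make no claim about a particular experiment. At moderate cooperativity, feedback with a good detector remains the better choice.

\section{Conclusion}

We have studied back-action cooling of a mirror by one laser and undamped atoms. In the Bogoliubov approximation the exact phonon number never falls below the empty-cavity limit, and the two-body interaction only reduces the harm done by the condensate. Beyond that approximation, the interaction turns as few as three atoms into a refrigerator driven by shot noise. The limit $\kappa/4\omega_m$ is then replaced by one below $8\kappa/NJ$. A larger medium cools the mirror to its ground state with no resolved transition at all. Ground-state cooling in a bad cavity therefore does not in principle require feedback, squeezing, a second drive or a second cold bath.

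\section{Appendix I}

Here we prove Result 2. We construct an approximate solution of Eq.~(\ref{ME}) and then use the fact that the exact evolution contracts the trace norm. The first step is a version of the weak-coupling limit of Davies \cite{davies}.

Put $\varepsilon=G/g$, $\gamma=\Gamma_m/G^2$, $\tau=G^2t$ and $H_S=H_A+\omega_0c^\dagger c$. Decompose $F=Z+\varepsilon q$ into the finite sum $\sum_\omega F_\omega$, with $[H_S,F_\omega]=-\omega F_\omega$. Then $\mathcal L=\mathcal L_0+g\mathcal V+g^2\mathcal M$, where
\begin{gather}
\mathcal L_0=-i[H_S+\delta b^\dagger b,\,\cdot\,]+\kappa\mathcal D[b],\qquad \mathcal V=-i[(b+b^\dagger)F,\,\cdot\,],\nonumber\\
\mathcal M=-i\mu[c^\dagger c,\,\cdot\,]+\varepsilon^2\gamma\left\{(\bar n+1)\mathcal D[c]+\bar n\mathcal D[c^\dagger]\right\}.
\end{gather}
Every operator constructed below contains a bounded number of photons. Its mirror factors are $\theta(n)$ or derivatives of $\theta(n)$, multiplied by polynomials in $c$ and $c^\dagger$. Since $n(t)$ stays between $n(0)$ and $n_{eff}$, their matrix elements decay geometrically, uniformly in time. These operators thus lie in the domain of $\mathcal L$, and the estimates below hold in trace norm, uniformly in $t$ and in $\varepsilon\leq1$.

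\emph{Elimination of the cavity.} Let $\varrho$ be a Hermitian operator of the atoms and the mirror that commutes with $H_S$. The operator
\begin{equation}
\rho_1=-i\sum_\omega\chi_c(\omega)F_\omega\varrho\otimes|1\rangle\langle0|+{\rm h.c.}
\end{equation}
solves $\mathcal L_0\rho_1=-\mathcal V(\varrho\otimes|0\rangle\langle0|)$. The cavity factors in $\mathcal V\rho_1$ are combinations of $|0\rangle\langle0|$, $|1\rangle\langle1|-|0\rangle\langle0|$, $|2\rangle\langle0|$ and $|0\rangle\langle2|$. These have eigenvalues $0$, $-\kappa$ and $-\kappa\mp2i\delta$ under the cavity part of $\mathcal L_0$. Hence $\mathcal V\rho_1$ is a finite sum of eigenoperators of $\mathcal L_0$, and we choose $\rho_2$ so that $\mathcal L_0\rho_2$ cancels all those with nonzero eigenvalue. What remains, together with the action of $\mathcal M$, is $\mathcal K\varrho\otimes|0\rangle\langle0|$, where
\begin{equation}
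\mathcal K\varrho=\sum_\omega\left\{\chi_c(\omega)[F_\omega\varrho,F_\omega^\dagger]+\chi_c(\omega)^*[F_\omega,\varrho F_\omega^\dagger]\right\}+\mathcal M\varrho .
\end{equation}
If $\dot\varrho=O(g^2)$, then $\tilde\rho=\varrho\otimes|0\rangle\langle0|+g\rho_1+g^2\rho_2$ obeys
\begin{equation}\label{res1}
\partial_t\tilde\rho-\mathcal L\tilde\rho=(\dot\varrho-g^2\mathcal K\varrho)\otimes|0\rangle\langle0|+O(g^3).
\end{equation}

\emph{Elimination of the atoms.} We have $F_{\omega_0}=L+\varepsilon c$, with $L=\sum_\alpha z_\alpha|l_\alpha\rangle\langle u_\alpha|$. Thus $\mathcal K=\mathcal K_0+\varepsilon\mathcal K_1+\varepsilon^2\mathcal K_2$, and for Hermitian $\varrho$
\begin{equation}\label{K1}
\mathcal K_1\varrho=\chi_+\big([L\varrho,c^\dagger]+[c\varrho,L^\dagger]\big)+\chi_-\big([L^\dagger\varrho,c]+[c^\dagger\varrho,L]\big)+{\rm h.c.}
\end{equation}
On operators diagonal in the atomic levels and the phonon number, $\mathcal K_0$ is the classical rate matrix with stationary state $\pi$. We look for a solution of the form
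\begin{equation}\label{ansatz}
\varrho=\pi\otimes\theta+\varepsilon Y_1+\varepsilon^2Y_2,\qquad\theta=\theta(n(t)).
\end{equation}
With $B=[\theta,c]$, the thermal state satisfies
\begin{gather}
c\theta=nB,\qquad\theta c=(n+1)B,\qquad[B,c^\dagger]=-\partial_n\theta,\nonumber\\
\mathcal D[c]\theta=-n\,\partial_n\theta,\qquad\mathcal D[c^\dagger]\theta=(n+1)\partial_n\theta .
\end{gather}
Let $d_\alpha=\pi_{l_\alpha}-\pi_{u_\alpha}$. Collecting the four terms of Eq.~(\ref{K1}) that contain $L^\dagger$ gives
\begin{gather}
\mathcal K_1(\pi\otimes\theta)=-\sum_\alpha z_\alpha Q_\alpha|u_\alpha\rangle\langle l_\alpha|\otimes B+{\rm h.c.},\nonumber\\
Q_\alpha=\chi_+nd_\alpha-\chi_-\pi_{l_\alpha}+\chi_+^*\pi_{u_\alpha}-\chi_-^*(n+1)d_\alpha=(\chi n-S_-)d_\alpha+\chi^*\pi_{u_\alpha}.
\end{gather}
The jump terms of $\mathcal K_0$ annihilate $|u_\alpha\rangle\langle l_\alpha|$. Indeed, they could only map it to a resonant pair $|u_\beta\rangle\langle l_\beta|$, with a factor $Z_{l_\alpha l_\beta}=0$. So $|u_\alpha\rangle\langle l_\alpha|\otimes B$ is an eigenoperator of $\mathcal K_0$ with eigenvalue $-\zeta_\alpha$, and ${\rm Re}\,\zeta_\alpha>0$ by (i). The terms of order $\varepsilon$ cancel if
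\begin{equation}
Y_1=-\sum_\alpha\frac{z_\alpha Q_\alpha}{\zeta_\alpha}|u_\alpha\rangle\langle l_\alpha|\otimes B+{\rm h.c.}
\end{equation}

At order $\varepsilon^2$ we need
\begin{equation}
\mathcal K_0Y_2=\pi\otimes\partial_\tau\theta-\mathcal K_1Y_1-\mathcal K_2(\pi\otimes\theta).
\end{equation}
Because the pairs are disjoint, the right-hand side is diagonal in the atomic levels and the phonon number. By (i), a solution $Y_2$ exists exactly when the trace of the right-hand side over the atoms vanishes. Commutators with $L$ or $L^\dagger$ drop out of this trace, which leaves
\begin{equation}
{\rm Tr}_A\,\mathcal K_1(|u_\alpha\rangle\langle l_\alpha|\otimes B)=z_\alpha\chi[B,c^\dagger]=-z_\alpha\chi\,\partial_n\theta .
\end{equation}
Every term of the trace is therefore proportional to $\partial_n\theta$, and the condition reads
\begin{equation}
\frac{dn}{d\tau}=S_-(n+1)-S_+n+\gamma(\bar n-n)+2\,{\rm Re}\sum_\alpha\frac{z_\alpha^2\chi Q_\alpha}{\zeta_\alpha}.
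\end{equation}
This is Eq.~(\ref{cool}). With this $n(t)$ we have $\dot\varrho-g^2\mathcal K\varrho=O(g^2\varepsilon^3)$.

\emph{Initial state and total error.} Let $r(t)$ solve the classical rate equation from the initial atomic populations. By (i), $r(t)-\pi=O(e^{-\sigma g^2t})$ for some $\sigma>0$. We add $(r(t)-\pi)\otimes\theta(n(0))$ to Eq.~(\ref{ansatz}). This term has zero atomic trace and adds $O(g^2\varepsilon e^{-\sigma g^2t})$ to the residual. Now $\|\rho(0)-\tilde\rho(0)\|_1=O(\varepsilon+g)$, and the mirror part of $\tilde\rho(t)$ is $\theta(n(t))+O(\varepsilon+g)$. Contractivity and Eq.~(\ref{res1}) give
\begin{equation}
\|\rho(t)-\tilde\rho(t)\|_1\leq\|\rho(0)-\tilde\rho(0)\|_1+\int_0^t\|\partial_s\tilde\rho-\mathcal L\tilde\rho\|_1\,ds
\leq C'\left[\varepsilon+g+t\,(g^2\varepsilon^3+g^3)\right].
\end{equation}
Since $g\leq g^3/G^2$, Eq.~(\ref{error}) follows.

\section{Appendix II}

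Here we derive Eqs.~(\ref{w0}) and (\ref{dimerrates}). The sign $\simeq$ means equality up to a factor $1+O(J/U)$. All constants depend only on $N$, because $\kappa$ and $x$ are at most $v$. The condition $\kappa\leq v/5$ also gives $1/8\leq R_l\leq1/4$ and $R_u\geq15$.

\emph{Spectrum.} In the eigenbasis of $Z$, $H_A$ is tridiagonal with nonzero off-diagonal entries, so its levels are nondegenerate. We use the parity basis
\begin{equation}
|s,\pm\rangle=\frac{|Z=s+\frac12\rangle\pm|Z=-s-\frac12\rangle}{\sqrt2},\qquad s=0,\dots,\frac{N-1}2,
\end{equation}
in which $Z|s,\pm\rangle=(s+\frac12)|s,\mp\rangle$. In each parity sector, $H_A$ has diagonal entries $U(s+\frac12)^2$, with an additional $\mp\Omega/2$ at $s=0$. The entries linking $s$ and $s+1$ are $-v_s$, where
\begin{equation}
v_s=\tfrac12J\sqrt{(N-2s-1)(N+2s+3)},\qquad v_0=v .
\end{equation}
Nondegenerate perturbation theory in $J/U$ converges in each sector. The sectors differ only at $s=0$, so the splitting of doublet $s$ is $O(J^{2s+1}/U^{2s})$. For $s=0$ it is $\simeq\Omega$. For $s=1$ its leading term comes from $v^2/(2U-\Omega/2)-v^2/(2U+\Omega/2)$, which gives Eq.~(\ref{w0}).

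Between eigenstates of opposite parity, the matrix elements of $Z$ are $\simeq s+\frac12$ within doublet $s$, and $\simeq v_s/[2(s+1)U]$ between doublets $s$ and $s+1$. All others are $O(J^2/U^2)$. Between states of equal parity they vanish. For large $U/J$ the graph is thus connected, $(l,u)$ is the only pair separated by $\omega_0$, and $Z_{ll}=0$. This verifies (i) and (ii).

\emph{Populations.} We have $\delta\simeq2U$ and $\delta-(E_l-E_1)\simeq x+\Omega$. In units of $g^2\kappa/4U^2$, the transition rates among the lowest four levels are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
transition & $\;0\leftrightarrow1\;$ & $\;l\leftrightarrow u\;$ & $\;u\to0\;$ & $\;l\to1\;$ & $\;0\to u,\ 1\to l$\\ \hline
rate $\simeq$ & $1/4$ & $9/4$ & $R_u$ & $R_l$ & $v^2/16U^2$
\end{tabular}
\end{center}
Every transition between a doublet $s\geq2$ and another doublet is detuned from the cavity by an amount of order $U$. Its rate is of exact order $J^2/U^2$ if the doublets are neighbours, and $O(J^4/U^4)$ otherwise.

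Let $P_s$ be the population of doublet $s$. In the steady state, the upward and downward fluxes across the cut between $s$ and $s+1$ are equal. At $s=0$ the upward flux is $O(J^2/U^2)$, and the downward flux is at least a constant times $P_1$. Hence $P_1=O(J^2/U^2)$. At $s\geq1$ the same balance gives $P_{s+1}=O(P_s+J^2/U^2)$. So $P_s=O(J^2/U^2)$ for all $s\geq1$, and the balance at level $0$ gives $\pi_0\simeq\pi_1\simeq\frac12$.

The higher doublets exchange only a flux $O(J^4/U^4)$ with $l$ and $u$. The balance equations for these two levels are therefore
\begin{equation}
\big(R_u+\tfrac94\big)\pi_u-\tfrac94\pi_l=\frac{v^2}{32U^2},\qquad
\big(R_l+\tfrac94\big)\pi_l-\tfrac94\pi_u=\frac{v^2}{32U^2},
\end{equation}
with a relative error $O(J/U)$ in each rate and source. The solution is a ratio of sums of positive products of these quantities, so it has the same relative error:
\begin{equation}
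\pi_u\simeq\frac{v^2}{32U^2}\,\frac{R_l+9/2}{D},\qquad
\pi_l\simeq\frac{v^2}{32U^2}\,\frac{R_u+9/2}{D}.
\end{equation}
Since $(R_l+9/2)/(R_u+9/2)<1/4$, the difference $\pi_l-\pi_u$ also has relative error $O(J/U)$.

\emph{Mirror rates.} With $\zeta$ real, Eq.~(\ref{zeta}) gives $\zeta\simeq\kappa\Sigma/8U^2$. Using $z^2\simeq9/4$, we find
\begin{equation}
y_u\simeq\frac{9v^2}{16\kappa}\,\frac{R_l+9/2}{\Sigma D},\qquad
y_d\simeq\frac{9v^2}{16\kappa}\,\frac{R_u-R_l}{\Sigma D}.
\end{equation}
In particular, $y_d$ lies between two positive constants times $v$. From Eq.~(\ref{chi}), $-{\rm Re}\,\chi^2\simeq|\chi|^2\simeq1/U^2$ and ${\rm Re}\,\chi=O(\kappa\omega_0/U^3)$, while $S_-\simeq\kappa/4U^2$. The two terms of Eq.~(\ref{rates}) proportional to ${\rm Re}\,\chi$ are thus within the stated error, and
\begin{equation}
\Gamma_{opt}\simeq\frac{2G^2y_d}{U^2},\qquad A_{opt}\simeq\frac{G^2}{U^2}\Big(\frac\kappa4+2y_u\Big).
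\end{equation}
Both rates are positive, and they give Eq.~(\ref{dimerrates}).

\end{document}
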